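\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\co}{^{\mathrm{co}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Ind}{\mathbf{Ind}}
\newcommand{\Topos}{\mathbf{Topos}}
\newcommand{\EssTopos}{\mathbf{EssTopos}}
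\newcommand{\Geom}{\mathbf{Geom}}
\DeclareMathOperator{\Gir}{Gir}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dom}{dom}

\title{The fundamental adjunction via a coreflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Conventions and notation}

We fix two universes $\mathcal U\in\mathcal V$. `Small' means $\mathcal U$-small, $\Set$ is the category of small sets, and all categories are $\mathcal V$-small. The second universe only serves to form functor categories with large domains.

Throughout, $(\cC,J)$ is a small-generated site, i.e.\ a locally small site with a small dense subcategory, and $\sS:=\Sh(\cC,J)$. Given a functor $u$, we write $u^*$ for restriction of presheaves along $u$. The projection $\cC/X\to\cC$ is denoted by $\pi_X$. For an arrow $y:Y\to X$ of $\cC$, we write $y^*$ for restriction along $y\circ-:\cC/Y\to\cC/X$. Thus $(yz)^*=z^*y^*$ and $y^*\pi_X^*=\pi_Y^*$ hold strictly.

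$\Ind_\cC$ is the 2-category of $\cC$-indexed categories, pseudonatural transformations and modifications. Slices of 2-categories are pseudo-slices, $(-)\co$ reverses 2-cells, and a 2-adjunction is a pseudonatural equivalence of hom-categories.

\section{Introduction}

This note gives a short proof of the \emph{fundamental adjunction} of relative topos theory, the main theorem of Caramello and Zanfa \cite[Theorem 5.3.5 and Corollary 5.3.7]{CZ} (see also \cite{Zanfa}). An indexed category $\DD$ has a Giraud topos $\Gir_J(\DD)$ over $\sS$. A topos $\sE$ over $\sS$ has an indexed category $\Gamma(\sE)$ of local sections. The theorem is the pseudonatural equivalence
\[
\Topos\co/\sS\,(\Gir_J(\DD),\sE)\simeq\Ind_\cC(\DD,\Gamma(\sE)),
\]
for $\DD$ essentially $J$-small. It says that $\Gir_J(\DD)$ is the $\DD$-weighted colimit of the \'etale toposes $\Sh(\cC/X,J_X)$.

We prove it with no smallness hypothesis on $\DD$, and we also obtain its variant for essential morphisms. Corollary 5.3.7 of \cite{CZ} further describes $\Gamma$ as taking essentially $J$-small values. That clause is false (Remark \ref{rmk:size}), and it is the only part of the statement that we do not prove.

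\subsection{Earlier proofs}

The original proof glues a cocone by explicit formulas in the cleavage. It leaves to the reader the functoriality of the result and the fact that the construction is a pseudonatural equivalence. It needs three preparatory results \cite[Proposition 5.3.1, Lemmas 5.3.2 and 5.3.3]{CZ}. It also imports two results from \cite{denseness}: the description of the covering sieves of the Giraud topology (Theorem 3.13), and the fact that fibrations and their morphisms are continuous comorphisms of sites (Theorem 4.44 and Corollary 4.47). A second argument, in the remark after \cite[Corollary 5.3.8]{CZ}, applies only to essential morphisms.

The shortest earlier argument that we know, and the closest to ours, is Wei's proof of the analogous statement for categories of stacks \cite[Theorem 3.3]{Wei}. It takes as known that the total category of $\DD$ is a weighted colimit of the categories $\cC/X$, and turns this into a limit of functor categories. It then restricts the limit to stacks, using the description of the covers. It concludes by joint conservativity, the legs being already known to be inverse images.

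Our proof also passes through a limit of categories, but it uses neither the colimit formula, nor the description of the covers, nor any theorem on comorphisms or continuous functors. In their place it uses the universal property of a cartesian arrow, twice. We never sheafify on the total category. That morphisms of fibrations induce essential geometric morphisms is a consequence of the argument (Corollary \ref{cor:Lambda}).

\subsection{The overall picture}

Let $\sL(\DD)$ be the category of compatible families of sheaves on the slices of $\cC$, indexed by $\DD$. The proof is the chain
\[
\Hom_\sS(\Gir_J(\DD),\sE)\;\simeq\;\Hom_\sS(\sL(\DD),\sE)\;\cong\;\Ind_\cC(\DD,\Gamma(\sE)).
\]
The second step is an exchange of two variables: a family of functors is a functor into families. The first step is an equivalence $\sL(\DD)\simeq\Gir_J(\DD)$. It holds because families are presheaves on a comma category, in which the total category of $\DD$ is coreflective. The unit and counit of that coreflection supply all the coherence isomorphisms.

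The equivalence $\sL(\DD)\simeq\Gir_J(\DD)$ is a known statement. It is due to Giraud for left exact stacks \cite[Proposition 2.3]{Giraud}; for internal categories see \cite[C2.5.4]{Elephant}. In \cite[Corollary 5.4.1]{CZ} it is deduced \emph{from} the fundamental adjunction, and it is observed there that it makes the canonical stack a dualizing object. We reverse this order of deduction.

The tools are also classical. The coreflection is the characterization of fibrations going back to Chevalley, Gray \cite{Gray} and Street \cite{Street}. The exchange of variables is an instance of the principle that colimits of toposes are limits along inverse images \cite{Moerdijk}. An arrow category is used in a similar way in \cite{LNP} to describe presheaves as a partially lax limit, and \cite{NZ} gives a related description of sheaves on a geometric site. Our contribution is the direct argument of Section \ref{sec:families}, and the observation that the theorem needs nothing more.

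\section{Preliminaries}

This section sets up the statement. It also records the four textbook facts (F1)--(F4) on which the proof relies.

\subsection{Fibrations and Giraud topologies}

Let $\DD$ be a $\cC$-indexed category, and let $p:\cD=\cG(\DD)\to\cC$ be its Grothendieck construction. We write $\widehat y_D:D_y\to D$ for the chosen cartesian lift of $y:Y\to pD$. Recall that if $a$ is cartesian, then $ab$ is cartesian exactly when $b$ is, and that a cartesian arrow over an identity is invertible.

\begin{enumerate}
\item[(F1)] The 2-functor $\cG$ identifies $\Ind_\cC(\DD,\EE)$ with the category of cartesian functors $\cG(\DD)\to\cG(\EE)$ over $\cC$ and vertical natural transformations \cite[Section B1.3]{Elephant}.
\end{enumerate}
For $\EE$ strict, an object of $\Ind_\cC(\DD,\EE)$ therefore consists of objects $e_D\in\EE(pD)$, for $D$ in $\cD$, and arrows $e_a:e_B\to\EE(pa)(e_D)$, for $a:B\to D$ in $\cD$. These satisfy $e_1=1$ and $e_{ab}=\EE(pb)(e_a)\circ e_b$, and $e_a$ is invertible when $a$ is cartesian. A morphism is a family of arrows $e_D\to e'_D$ commuting with these data.

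\begin{defn}[\cite{Giraud,CZ}]
The \emph{Giraud topology} $J_\DD$ is the least topology on $\cD$ for which $p$ lifts covers. In other words, it is generated by the sieves
\[
R_D:=\{a:B\to D\mid pa\in R\},\qquad D\in\cD,\quad R\in J(pD).
\]
We put $\Gir_J(\DD):=\Sh(\cD,J_\DD)$. If $(\cD,J_\DD)$ is small-generated, $\DD$ is called \emph{essentially $J$-small}, and $\Gir_J(\DD)$ is then a Grothendieck topos. Such indexed categories form a full sub-2-category $\Ind^J_\cC$ of $\Ind_\cC$.
\end{defn}

The generating sieves are stable under pullback: the pullback of $R_D$ along $a:B\to D$ is $R'_B$, where $R'$ is the pullback of $R$ along $pa$. So the following applies to them.

\begin{enumerate}
\item[(F2)] If a topology is generated by a pullback-stable family of sieves, its sheaves are the presheaves satisfying the sheaf condition for the sieves of that family \cite[Expos\'e II, Corollaire 2.3]{SGA4}, \cite[C2.1.9]{Elephant}.
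\end{enumerate}

\begin{remark}\label{rmk:street}
In \cite{CZ} the theorem is phrased for cloven Street fibrations. This is the same generality. Such a fibration $p':\cD'\to\cC$ is equivalent over $\cC$, pseudonaturally, to the category of pairs $(A,\alpha:X\cong p'A)$, which is the Grothendieck construction of its indexed category of essential fibres. An equivalence over $\cC$ matches the sieves $R_D$, and hence the Giraud toposes.
\end{remark}

\subsection{Toposes over the base}

A sieve on an object $y:Y\to X$ of $\cC/X$ is the same as a sieve on $Y$. The topology $J_X$ consists of those sieves which cover for $J$.

\begin{enumerate}
\item[(F3)] $\Sh(\cC/X,J_X)$ is equivalent to the slice of $\sS$ over the sheaf associated with $X$. The functors $\pi_X^*$ and $y^*$ preserve sheaves, and on sheaves they correspond to pullback functors. In particular they preserve small limits and colimits of sheaves \cite[Expos\'e III, \S5 and Expos\'e IV, \S5]{SGA4}.
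\item[(F4)] A functor between Grothendieck toposes has a right (resp.\ left) adjoint if and only if it preserves small colimits (resp.\ small limits) \cite[Expos\'e IV, \S1]{SGA4}.
\end{enumerate}

Generators play no part in the proof, so we work in a 2-category $\Geom$ larger than $\Topos$. Its objects are the categories with finite limits and small colimits. A 1-cell $g:\sF\to\sE$ is a functor $g^*:\sE\to\sF$ preserving these, and a 2-cell $g\Rightarrow h$ is a natural transformation $g^*\Rightarrow h^*$. By (F4) we may identify $\Topos$ with the full sub-2-category of $\Geom$ on the Grothendieck toposes.

Given $u:\sF\to\sS$ and $f:\sE\to\sS$, we write $\Hom_\sS(\sF,\sE)$ for their hom-category in $\Geom\co/\sS$. Explicitly:
\begin{itemize}
\item an object is a pair $(H,\theta)$, where $H:\sE\to\sF$ preserves finite limits and small colimits and $\theta:Hf^*\Rightarrow u^*$ is invertible;
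\item an arrow $(H,\theta)\to(H',\theta')$ is a natural transformation $\xi:H'\Rightarrow H$ with $\theta\circ\xi f^*=\theta'$.
\end{itemize}

\begin{defn}
The 2-functor $\Gamma:\Geom\co/\sS\to\Ind_\cC$ sends $\sE$ to the strict indexed category
\[
\Gamma(\sE)(X):=\Hom_\sS(\Sh(\cC/X,J_X),\sE),\qquad
\Gamma(\sE)(y)(H,\theta):=(y^*H,y^*\theta).
\]
\end{defn}

\section{Giraud toposes as categories of families}\label{sec:families}

We now show that a sheaf on $\cD$ amounts to a compatible family of sheaves on the slices of $\cC$. This is the only step of the proof that is not formal.

\subsection{Compatible families}

\begin{defn}
A \emph{family} $V$ consists of a presheaf $V_D$ on $\cC/pD$ for each $D$ in $\cD$, and a map $v_a:(pa)^*V_D\to V_B$ for each $a:B\to D$, such that
\begin{equation}\label{eq:cocycle}
v_1=1,\qquad v_{ab}=v_b\circ(pb)^*v_a .
\end{equation}
A morphism $V\to V'$ consists of maps $m_D:V_D\to V'_D$ with $m_B\circ v_a=v'_a\circ(pa)^*m_D$. The family is \emph{compatible} if $v_a$ is invertible for every cartesian $a$. We denote by $\sL(\DD)$ the category of compatible families of sheaves.
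\end{defn}

\begin{lemma}\label{lemma:componentwise}
$\sL(\DD)$ has small limits and colimits, and they are computed componentwise.
\end{lemma}
\begin{proof}
Form the limit or colimit in each $\Sh(\cC/pD,J_{pD})$. By (F3) it is preserved by every $(pa)^*$. Hence the maps $v_a$ of the diagram induce maps $v_a$ for the result, and these inherit \eqref{eq:cocycle} and invertibility. The componentwise factorizations of any other cone or cocone commute with the $v_a$, by uniqueness.
\end{proof}

Thus $\sL(\DD)$ is an object of $\Geom\co/\sS$, with structure functor
\[
\delta^*:\sS\to\sL(\DD),\qquad \delta^*P:=(\pi_{pD}^*P,\,1).
\]
A cartesian functor $F:\cD'\to\cD$ reindexes families, by $\sL(F)^*V:=(V_{FD},v_{Fa})$. A vertical transformation $\alpha:F\Rightarrow F'$ gives the maps $v_{\alpha_D}:V_{F'D}\to V_{FD}$. In this way $\sL$ is a 2-functor $\Ind_\cC\to\Geom\co/\sS$. By Lemma \ref{lemma:componentwise} and (F3), both $\delta^*$ and $\sL(F)^*$ preserve all small limits and colimits.

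\subsection{The coreflection}

Let $\cK$ be the comma category $(1_\cC\downarrow p)$. Its objects are the pairs $(D,\,y:Y\to pD)$. An arrow $(B,x)\to(D,y)$ is a pair $(a,z)$ with $a:B\to D$ and $yz=(pa)x$.

\emph{Families are the same as presheaves on $\cK$.} Indeed, every arrow factors uniquely as $(a,z)=(1,z)\circ(a,1)$, and the correspondence is
\[
V(D,y)=V_D(y),\qquad V(1,z)=V_D(z),\qquad V(a,1)=(v_a)_x .
\]
Functoriality on the arrows $(1,z)$ says that each $V_D$ is a presheaf. Functoriality on the arrows $(a,1)$ is \eqref{eq:cocycle}. The remaining relation $(a,1)\circ(1,z)=(1,z)\circ(a,1)$ is the naturality of $v_a$. The compatible families are then the presheaves which invert the class
\[
\Sigma:=\{(a,1)\mid a\text{ cartesian}\}.
\]

\begin{lemma}\label{lemma:coreflection}
The functor $i:\cD\to\cK$, given by $i(D)=(D,1_{pD})$ and $i(a)=(a,pa)$, has a right adjoint $r$ with $r(D,y)=D_y$. The functors $r^*$ and $i^*$ are quasi-inverse equivalences between presheaves on $\cD$ and compatible families.
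\end{lemma}
\begin{proof}
An arrow $i(B)\to(D,y)$ is a pair $(a,z)$ with $pa=yz$. Taking $y=1$ shows that $i$ is fully faithful. Since $\widehat y_D$ is cartesian, any such pair equals $(\widehat y_D,1)\circ i(b)$ for a unique $b:B\to D_y$. So $i$ has a right adjoint $r$, the unit $\eta$ is invertible, and the counit $\varepsilon_{(D,y)}=(\widehat y_D,1)$ lies in $\Sigma$.

On an arrow $(a,z):(B,x)\to(D,y)$, the functor $r$ is determined by
\begin{equation}\label{eq:r}
p\,r(a,z)=z,\qquad \widehat y_D\circ r(a,z)=a\circ\widehat x_B .
\end{equation}
Hence $r(a,z)$ is cartesian whenever $a$ is. In particular $r$ inverts $\Sigma$, so $r^*W$ is compatible for every presheaf $W$ on $\cD$. Finally, $\eta$ gives a natural isomorphism $i^*r^*W\cong W$, and $\varepsilon$ gives a natural isomorphism $V\cong r^*i^*V$ for compatible $V$.
\end{proof}

The components of $r^*W$ are the restrictions $r_D^*W$ of $W$ along the functors
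\[
r_D:=r(D,-):\cC/pD\to\cD .
\]

\begin{prop}\label{prop:key}
The functors $r^*$ and $i^*$ restrict to quasi-inverse equivalences between $\Gir_J(\DD)$ and $\sL(\DD)$.
\end{prop}
\begin{proof}
We must show that $W$ is a sheaf exactly when every $r_D^*W$ is one (this is the statement of \cite[Lemma 5.3.3]{CZ}). Fix $y:Y\to pD$ and $R\in J(Y)$, and put $B:=D_y$. Regard $R$ and $R_B$ as full subcategories of $\cC/Y$ and $\cD/B$.

By \eqref{eq:r}, the arrow $r_D(z):D_{yz}\to B$ is cartesian over $z$. This says that the functor $R\to R_B$, $z\mapsto r_D(z)$, is right adjoint to $a\mapsto pa$. Right adjoints are final, so the second map in
\[
W(B)\longrightarrow\lim_{a\in R_B}W(\dom a)\longrightarrow\lim_{z\in R}W(D_{yz})
\]
is a bijection. Bijectivity of the first map is the sheaf condition for $W$ and $R_B$. Bijectivity of the composite is the sheaf condition for $r_D^*W$ and the sieve $R$ on $y$. These two conditions are therefore equivalent. Every $D$ is vertically isomorphic to an object of the form $B$, namely $D_{1}$, so (F2) concludes the proof.
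\end{proof}

\begin{cor}\label{cor:Lambda}
The functor $p^*$, and the functor $F^*$ for any cartesian $F:\cD'\to\cD$, preserve sheaves, and small limits and colimits of sheaves. They make $\DD\mapsto\Gir_J(\DD)$ a 2-functor $\Lambda:\Ind_\cC\to\Geom\co/\sS$, and the functors $i^*$ define a 2-natural transformation $\Lambda\Rightarrow\sL$ whose components are equivalences.
\end{cor}
\begin{proof}
We have $(i^*V)(D)=V_D(1_{pD})$. Directly from the definitions, $p^*=i^*\delta^*$ and $F^*i^*=i^*\sL(F)^*$. For a vertical transformation $\alpha$ we likewise have $(i^*V)(\alpha_D)=(v_{\alpha_D})_1$. All the claims now follow from Proposition \ref{prop:key}.
\end{proof}

In \cite{CZ} the inverse images attached to $p$ and $F$ are defined as $p^*$ and $F^*$ followed by sheafification. By the corollary the sheafification changes nothing, so $\Lambda$ is the 2-functor considered there.

\section{The fundamental adjunction}

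It remains to see that $\sL(\DD)$ has the required universal property. This holds by its very definition.

\begin{prop}\label{prop:exchange}
There is an isomorphism of categories
\[
\Hom_\sS(\sL(\DD),\sE)\cong\Ind_\cC(\DD,\Gamma(\sE)),
\]
2-natural in $\DD$ and in the object $f:\sE\to\sS$ of $\Geom\co/\sS$.
\end{prop}
\begin{proof}
By (F1), an object on the right consists of:
\begin{enumerate}[(i)]
\item functors $H_D:\sE\to\Sh(\cC/pD,J_{pD})$ preserving finite limits and small colimits;
\item natural transformations $\xi_a:(pa)^*H_D\Rightarrow H_B$, for $a:B\to D$, which satisfy \eqref{eq:cocycle} and are invertible for cartesian $a$;
\item isomorphisms $\theta_D:H_Df^*\Rightarrow\pi_{pD}^*$ with $\theta_B\circ\xi_af^*=(pa)^*\theta_D$.
\end{enumerate}
By Lemma \ref{lemma:componentwise}, the data (i) and (ii) are exactly a functor
\[
H:\sE\to\sL(\DD),\qquad H(E)=\bigl(H_D(E),(\xi_a)_E\bigr),
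\]
preserving finite limits and small colimits. The datum (iii) is exactly an isomorphism $\theta:Hf^*\Rightarrow\delta^*$.

On either side, a morphism is a collection of natural transformations $H'_D\Rightarrow H_D$ commuting with the data (ii) and (iii). On either side, 1-cells and 2-cells in the variable $\DD$ act by reindexing, and those in the variable $\sE$ act by precomposition. So the identification is 2-natural.
\end{proof}

By \eqref{eq:r} we have $r^*p^*=\delta^*$. Hence $(r^*,1)$ is an object of $\Hom_\sS(\sL(\DD),\Gir_J(\DD))$. We call the corresponding transformation $\DD\Rightarrow\Gamma(\Gir_J(\DD))$ the \emph{canonical cocone}. Its legs have inverse images $r_D^*$, and its 2-cells are induced by the comparison arrows $r(a,1)$ between cartesian lifts. It is thus the cocone of \cite[Section 5.3]{CZ}, where the functors $r_D$ are called $F_{(A,\alpha)}$.

\begin{thm}\label{thm:main}
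For every $\cC$-indexed category $\DD$ and every object $\sE$ of $\Geom\co/\sS$, composition with the canonical cocone is an equivalence
\[
\Hom_\sS(\Gir_J(\DD),\sE)\simeq\Ind_\cC(\DD,\Gamma(\sE)),
\]
pseudonatural in $\DD$ and $\sE$. Thus $\Lambda\dashv\Gamma$ is a 2-adjunction between $\Ind_\cC$ and $\Geom\co/\sS$.

In particular, if $\DD$ is essentially $J$-small, then $\Gir_J(\DD)$ is the $\DD$-weighted pseudocolimit of $X\mapsto\Sh(\cC/X,J_X)$ in $\Topos\co/\sS$.
\end{thm}
\begin{proof}
The functor in question is $(H,\theta)\mapsto(r^*H,r^*\theta)$ followed by the isomorphism of Proposition \ref{prop:exchange}. It is an equivalence by Proposition \ref{prop:key}. Its quasi-inverse is given by composition with $i^*$; the isomorphisms of Lemma \ref{lemma:coreflection} are 2-cells over $\sS$ because $\eta$ and $\varepsilon$ lie over identities of $\cC$. This quasi-inverse is 2-natural by Corollary \ref{cor:Lambda} and Proposition \ref{prop:exchange}, so the equivalence is pseudonatural. The last assertion holds because $\Topos$ is full in $\Geom$.
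\end{proof}

By Remark \ref{rmk:street}, the same holds for cloven Street fibrations.

\section{Essential morphisms and questions of size}

The proof of the theorem is complete. We finish by examining whether the right adjoint can be taken to land in $\Ind^J_\cC$. For essential morphisms it can, and we recover \cite[Corollary 5.3.8]{CZ}.

\begin{cor}
The 2-functor $\Lambda:\Ind^J_\cC\to\EssTopos\co/\sS$ has a right 2-adjoint $\Gamma'$, given by
\[
\Gamma'(\sE)(X)=\EssTopos\co/\sS\,(\Sh(\cC/X,J_X),\sE).
\]
\end{cor}
\begin{proof}
Replace `finite limits' by `small limits' in the definition of $\Geom$. By (F4), the Grothendieck toposes now span $\EssTopos$. The proof of Theorem \ref{thm:main} is unchanged, since Section \ref{sec:families} dealt with all small limits.

We check that $\Gamma'(\sE)$ is essentially $J$-small. Given $X$, choose a regular cardinal $\kappa$ such that $\sE$ and $\Sh(\cC/X,J_X)$ are locally $\kappa$-presentable. For an essential morphism $g$ between them, $g^*$ preserves colimits, so its left adjoint $g_!$ preserves $\kappa$-presentable objects. Hence $g$ is determined up to isomorphism by a functor between two fixed essentially small categories. Moreover, natural transformations between inverse images are determined on a small set of generators. So each fibre $\Gamma'(\sE)(X)$ is essentially small.

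Any $\DD$ with essentially small fibres is essentially $J$-small. Indeed $\cD$ is locally small, and the cartesian lifts of a family generating $R$ generate $R_D$. The objects lying over a small dense subcategory of $\cC$ therefore form an essentially small dense subcategory of $\cD$.
\end{proof}

\begin{remark}\label{rmk:size}
For arbitrary geometric morphisms, $\Gamma(\sE)$ need not be essentially $J$-small. Let $\cC$ be the terminal category with the trivial topology, and let $\sE$ be the object classifier. Then $\Gamma(\sE)\simeq\Set\op$, and its Giraud topology is trivial. If this site were small-generated, every set would be a retract of a member of a fixed small family of sets, which is false.

Testing against the terminal indexed category shows that any right 2-adjoint of $\Lambda:\Ind^J_\cC\to\Topos\co/\sS$ would send $\sE$ to $\Set\op$. So in this example none exists. Corollary 5.3.7 of \cite{CZ} must therefore be read as an adjunction relative to the inclusion $\Ind^J_\cC\subseteq\Ind_\cC$, that is, as the equivalence displayed at the start of the introduction. Theorem \ref{thm:main} contains that equivalence, and extends it to an unrestricted 2-adjunction by enlarging $\Topos$ to $\Geom$.
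\end{remark}

\end{document}
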